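\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}

\title[A barrier approach to a free boundary problem for MEMS]
{A barrier approach to the parabolic free boundary problem for electrostatic MEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the well-posedness theorem of Escher, Lauren\c{c}ot, and Walker for a membrane driven by an electrostatic field. By comparison with one explicit harmonic function, the electrostatic force is shown to be bounded and to be Lipschitz continuous in the displacement. This replaces the theory of elliptic operators with rough coefficients and the calculus in fractional Sobolev spaces used in earlier proofs. The estimates are uniform for small aspect ratios. The companion theorems on global existence, finite time singularities, stability, and the small aspect ratio limit are recovered as well, the last one with a rate.
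\end{abstract}

\maketitle

\section{Introduction}

In an electrostatic microelectromechanical system (MEMS), a voltage draws an elastic membrane towards a rigid ground plate. The electric field depends on the shape of the gap and in turn changes it; see \cite{LWsurvey,PB} for the modeling. Put $I:=(-1,1)$, place the plate at height $z=-1$, and let the membrane be the graph of $u=u(t,x)>-1$. The gap is then $\Omega(u(t))$, where
$$
\Omega(v):=\{(x,z)\,:\,x\in I,\ -1<z<v(x)\}\,.
$$
For an aspect ratio $\e>0$ and a voltage parameter $\lambda>0$, the displacement obeys
\begin{align}
\partial_tu-\partial_x^2u&=-\lambda\big(\e^2|\partial_x\psi(t,x,u)|^2+|\partial_z\psi(t,x,u)|^2\big)\,,\quad x\in I,\ t>0\,,\label{u}\\
u(t,\pm1)&=0\,,\qquad u(0,\cdot)=u^0\,,\label{data}
\end{align}
and the potential is determined at each time by
\begin{equation}\label{psi}
\e^2\partial_x^2\psi+\partial_z^2\psi=0\ \text{ in }\Omega(u(t))\,,\qquad
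\psi=\frac{1+z}{1+u(t,x)}\ \text{ on }\partial\Omega(u(t))\,.
\end{equation}
For $\e=0$ the system formally reduces to the small aspect ratio model
\begin{equation}\label{limit}
\partial_tu_0-\partial_x^2u_0=-\frac{\lambda}{(1+u_0)^2}\,,\qquad \psi_0=\frac{1+z}{1+u_0}\,,
\end{equation}
with the conditions \eqref{data}.

Steady states of \eqref{u}-\eqref{psi} were constructed in \cite{LW}, and the evolution problem was solved by Escher, Lauren\c{c}ot, and Walker \cite{ELW}. Our purpose is to give a simpler proof of their main result. To formulate it, write $W_{q,D}^2(I):=\{v\in W_q^2(I):v(\pm1)=0\}$ and
$$
S_q(\kappa):=\big\{v\in W_{q,D}^2(I)\,:\,\|v\|_{W_q^2}<1/\kappa,\ v>-1+\kappa\big\}\,,\qquad \kappa\in(0,1)\,.
$$

\begin{thm}[{\bf Local Well-Posedness}]\label{Tlocal}
Fix $q\in(2,\infty)$ and $\e,\lambda>0$, and suppose that $u^0\in W_{q,D}^2(I)$ satisfies $u^0>-1$.
\begin{itemize}
\item[(i)] Problem \eqref{u}-\eqref{psi} has exactly one maximal solution $(u,\psi)$ such that
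$$
u\in C^1\big([0,T_m^\e),L_q(I)\big)\cap C\big([0,T_m^\e),W_{q,D}^2(I)\big)\,,\qquad u>-1\,,
$$
and $\psi(t)\in W_2^2(\Omega(u(t)))$ for $0\le t<T_m^\e$.
\item[(ii)] If $T_m^\e<\infty$, then no set $S_q(\kappa)$ contains $u(t)$ for all $t<T_m^\e$.
\item[(iii)] If $u^0\le0$, then $u\le0$. If $u^0$ is even, then $u$ and $\psi$ are even in $x$.
\end{itemize}
\end{thm}

The preprint version of \cite[Thm.~1.1]{ELW} has $\psi(t)\in W_q^2$ in (i). This is a misprint: the argument there yields $W_2^2$, which is also the space in the sequel \cite[Thm.~1.1]{ELWcurv}. We show in Remark~\ref{Rcorner} that the assertion with $W_q^2$ is false for every $q>2$.

The difficulty in Theorem~\ref{Tlocal} is to control how the right-hand side of \eqref{u} depends on $u$. In \cite{ELW} the gap is mapped to a rectangle, which produces an elliptic operator with the unbounded coefficient $\partial_x^2u$. One then needs $W_2^2$-solvability for this operator on a domain with corners, a compactness argument to bound its inverse uniformly, trace and multiplication theorems in fractional Sobolev spaces, and the identification of interpolation spaces with boundary conditions. The later well-posedness proofs known to us rest on the same transformation; see \cite{ELWcurv,LW3d,LWsurvey}. In particular, a Lipschitz estimate in a norm weaker than that of $W_q^2(I)$ is derived in \cite{ELWcurv} by further interpolation.

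None of these tools enters the proof below. To compare the forces on two membranes at a given abscissa, we move one gap by a similarity until the membranes are tangent there. Both potentials remain harmonic, and the maximum principle bounds their difference. The idea of aligning two graphs is not ours. Chang-Lara, Guillen, and Schwab \cite{CGS} used rotations and comparison to prove that the Hele-Shaw operator of an entire graph is locally Lipschitz continuous on $C^{1,\alpha}$; see also \cite{AS}. A barrier also bounds the force on convex membranes in \cite{LW}. What we add is that the lateral walls and the corners, absent from \cite{CGS}, cost only a factor $(1-|x|)^{-\alpha}$, which lies in $L_q(I)$ when $\alpha<1/q$. No result of these papers is used. The $W_2^2$-regularity of $\psi$ plays no role in the construction of $u$ and comes from one integration by parts.

\medskip

To show that the method loses nothing, we also derive the other three theorems of \cite{ELW}. The first concerns the influence of the voltage.

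\begin{thm}[{\bf Small and Large Voltages}]\label{Tglobal}
The solution from Theorem~\ref{Tlocal} has the following properties.
\begin{itemize}
\item[(i)] For $\kappa\in(0,1)$ there are $\lambda_*,\kappa_0>0$, determined by $q,\kappa,\e$, such that $u^0\in S_q(\kappa)$ and $\lambda<\lambda_*$ imply $T_m^\e=\infty$ and $u(t)\in S_q(\kappa_0)$ for all $t\ge0$.
\item[(ii)] If $u^0\le0$ and $\lambda>25(1+\e^2)$, then $T_m^\e<\infty$.
\end{itemize}
\end{thm}

Theorem~\ref{Tlocal} and part (i) are proved together in Section~\ref{Swell}, and part (ii) in Section~\ref{Ssing}. For small voltages the solution converges to an equilibrium, as shown in Section~\ref{Sstab}.

\begin{thm}[{\bf Stable Steady States}]\label{Tstab}
Fix $q\in(2,\infty)$, $\e>0$, and $\kappa\in(0,1)$. There are $\lambda_0,\omega_0,C_0>0$ such that the following hold for $0<\lambda<\lambda_0$.
\begin{itemize}
\item[(i)] Exactly one steady state $(U_\lambda,\Psi_\lambda)$ has $U_\lambda\in S_q(\kappa)$ and $\Psi_\lambda\in W_2^2(\Omega(U_\lambda))$. The function $U_\lambda$ is even, convex, and negative in $I$. With $U_0:=0$, the curve $\lambda\mapsto U_\lambda\in W_{q,D}^2(I)$ is analytic on $[0,\lambda_0)$.
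\item[(ii)] Every solution starting in the open set $S_q(\kappa)$ is global and satisfies
$$
\|u(t)-U_\lambda\|_{W_q^2}+\|\partial_tu(t)\|_{L_q}\le C_0e^{-\omega_0t}\|u^0-U_\lambda\|_{W_q^2}\,,\qquad t\ge0\,.
$$
\end{itemize}
\end{thm}

Since our estimates do not degenerate as $\e\to0$, one more use of the barrier justifies \eqref{limit} in Section~\ref{Slimit}. We set
$$
X_\tau:=C^1([0,\tau],L_q(I))\cap C([0,\tau],W_{q,D}^2(I))\,.
$$

\begin{thm}[{\bf Vanishing Aspect Ratio}]\label{Tlimit}
Fix $q\in(2,\infty)$, $\kappa\in(0,1)$, and $\lambda>0$. There are $\tau,\kappa_0,C_1>0$ with the following property. For $u^0\in S_q(\kappa)$ with $u^0\le0$ and for $0<\e\le1$, the solution $(u_\e,\psi_\e)$ of \eqref{u}-\eqref{psi} exists on $[0,\tau]$, problem \eqref{limit} has a unique solution $u_0\in X_\tau$, both $u_\e$ and $u_0$ take values in $S_q(\kappa_0)$, and
$$
\|u_\e-u_0\|_{X_\tau}\le C_1\sqrt\e\,.
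$$
In particular, $u_\e\to u_0$ in $C^{1-\theta}([0,\tau],W_q^{2\theta}(I))$ for $0<\theta<1$. Moreover,
$$
\psi_\e(t)\mathbf 1_{\Omega(u_\e(t))}\longrightarrow\psi_0(t)\mathbf 1_{\Omega(u_0(t))}\quad\text{in }L_2(I\times(-1,0))\,,\qquad t\in[0,\tau]\,.
$$
If $\lambda$ is below a threshold $\Lambda(q,\kappa)>0$, then $\tau$ may be taken arbitrarily large.
\end{thm}

The constants here may depend on the fixed voltage $\lambda$. This is not displayed in \cite[Thm.~1.4]{ELW}, but for $\tau$ it is unavoidable by \eqref{lifespan} below.

\section{Barriers and Well-Posedness: Proof of Theorem~\ref{Tlocal} and Theorem~\ref{Tglobal}($\mathrm{i}$)}\label{Swell}

Fix $q>2$ and put $\alpha:=1/(2q)$. Let $E$ be the space of $v\in C^{1,\alpha}(\overline I)$ with $v(\pm1)=0$, normed by $\|v\|_E:=\|v\|_\infty+\|v'\|_\infty+[v']_\alpha$, and let
$$
B(\kappa):=\{v\in E\,:\,\|v\|_E\le1/\kappa,\ v\ge-1+\kappa\}\,.
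$$
Unless stated otherwise, constants depend only on $q$, $\kappa$, and an \emph{upper} bound for $\e$.

We identify $(x,z)$ with the complex number $Z=x/\e+iz$, so that the equation in \eqref{psi} says that $\psi$ is harmonic in $Z$. For $v\in B(\kappa)$ set $f_v(x,z):=(1+z)/(1+v(x))$. The boundary of $\Omega(v)$ consists of the graph of $v$, where $f_v=1$, and of the union $\Sigma$ of three straight sides, where $f_v=1+z$. Neither $\Sigma$ nor the values on it depend on $v$.

Two classical facts on harmonic functions are used besides the maximum principle. First, the Dirichlet problem with continuous data is solvable on a bounded Lipschitz domain. Thus there is a unique harmonic $\psi_v\in C(\overline{\Omega(v)})$ with boundary values $f_v$, and $0\le\psi_v\le1$. Second, a Lipschitz continuous harmonic function which vanishes on an open boundary arc of class $C^{1,\alpha}$ is $C^1$ up to that arc (Kellogg's theorem; see \cite[Cor.~8.36]{GT}). We need the latter only qualitatively, for one domain at a time, and away from the corners.

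\begin{prop}\label{Pforce}
For $v\in B(\kappa)$, the gradient of $\psi_v$ is bounded, and it is continuous up to the boundary away from the four corners. With $\gamma_v(x):=\partial_z\psi_v(x,v(x))$, the force
$$
g_\e(v)(x):=\big(\e^2|\partial_x\psi_v|^2+|\partial_z\psi_v|^2\big)(x,v(x))=\big(1+\e^2v'(x)^2\big)\gamma_v(x)^2
$$
satisfies, for some constant $L$ and all $v,v_1,v_2\in B(\kappa)$,
\begin{equation}\label{force}
0\le g_\e(v)\le L\,,\qquad\|g_\e(v_1)-g_\e(v_2)\|_{L_q}\le L\|v_1-v_2\|_E\,.
\end{equation}
If in addition $v\in W_2^2(I)$, then $\psi_v\in W_2^2(\Omega(v))$.
\end{prop}

Both estimates in \eqref{force} come from the following barrier, which is of a classical type.

\begin{lem}\label{Lbarrier}
Let $K>0$ and let $D$ be an open subset of
$$
\{\zeta\in\mathbb C\,:\,|\zeta|<1,\ \re\zeta>-K|\zeta|^{1+\alpha}\}\,.
$$
If $h\in C(\overline D)$ is harmonic in $D$ and $|h|\le\mu|\zeta|^{1+\alpha}$ on $\partial D$, then $|h|\le C(K,\alpha)\,\mu|\zeta|$ in $\overline D$.
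\end{lem}

\begin{proof}[{\bf Proof}]
Write $\zeta=re^{i\theta}$ with $|\theta|\le\pi$, and fix $\theta_0\in(\pi/(2+2\alpha),\pi/2)$. As $\alpha<1/2$, there is $a>0$ with $-a\cos((1+\alpha)\theta)\ge K+1$ for $\theta_0\le|\theta|\le\pi$. Choose $\rho\in(0,1)$ with $(a+1)\rho^\alpha\le\cos\theta_0$. Then $K\rho^\alpha<1$, so the closure of $D_\rho:=D\cap\{r<\rho\}$ contains no negative real number, and
$$
H:=\re(\zeta-a\zeta^{1+\alpha})=r\cos\theta-ar^{1+\alpha}\cos((1+\alpha)\theta)
$$
is harmonic in $D_\rho$. We have $H\ge r^{1+\alpha}$ on $\overline{D_\rho}$, by the choice of $a$ if $|\theta|\ge\theta_0$ and by the choice of $\rho$ otherwise. The maximum principle gives first $|h|\le\mu$ in $D$, which settles the case $r\ge\rho$, and then $|h|\le\mu\rho^{-1-\alpha}H\le\mu\rho^{-1-\alpha}(1+a)r$ in $D_\rho$.
\end{proof}

At a point $Z_0=(x_0,v(x_0))$ of the membrane we use the conformal coordinate
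\begin{equation}\label{zeta}
\zeta:=(\e v'(x_0)+i)(Z-Z_0)\,.
\end{equation}
It satisfies $|Z-Z_0|\le|\zeta|\le C|Z-Z_0|$ and $|x-x_0|\le\e|\zeta|$, and
\begin{equation}\label{height}
v(x)-z=\re\zeta+R_v(x)\,,\qquad R_v(x):=v(x)-v(x_0)-v'(x_0)(x-x_0)\,.
\end{equation}
The remainder is linear in $v$, with
\begin{equation}\label{remainder}
|R_v'(x)|\le\|v\|_E|x-x_0|^\alpha\,,\qquad|R_v(x)|\le\|v\|_E|x-x_0|^{1+\alpha}\,.
\end{equation}
Hence Lemma~\ref{Lbarrier} applies, with a uniform $K$, to every open subset of $\Omega(v)\cap\{|\zeta|<1\}$. We first compare $\psi_v$ with an affine function.

\begin{lem}\label{Lgrad}
For $v\in B(\kappa)$ and $Z,Z_0\in\overline{\Omega(v)}$ we have $|\psi_v(Z)-\psi_v(Z_0)|\le C|Z-Z_0|$.
\end{lem}

\begin{proof}[{\bf Proof}]
Suppose first that $Z_0=(x_0,z_0)\in\partial\Omega(v)$. If $Z_0$ is on the graph, use \eqref{zeta}. Otherwise let $\zeta$ be $Z-Z_0$, rotated so that $\re\zeta>0$ in $\Omega(v)$. The first order Taylor polynomial $\ell$ of $f_v$ at $Z_0$ has slope at most $C$, and for $|\zeta|\le1$
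\begin{equation}\label{taylor}
|f_v-\ell|\le C|x-x_0|\big(|x-x_0|^\alpha+|z-z_0|\big)\le C\e|\zeta|^{1+\alpha}\,.
\end{equation}
Also $|\psi_v-\ell|\le C$ for $|\zeta|=1$. Lemma~\ref{Lbarrier} yields $|\psi_v-\ell|\le C|\zeta|$, and thus the claim, for $|\zeta|<1$. For $|\zeta|\ge1$ the claim follows from $0\le\psi_v\le1$.

For two interior points with difference $Y$, apply the maximum principle to $\psi_v(\cdot+Y)-\psi_v$ on $\Omega(v)\cap(\Omega(v)-Y)$. On the boundary of this set its modulus is at most $C|Y|$ by the first case.
\end{proof}

Next we compare two potentials with each other. This is the main step.

\begin{lem}\label{Lcompare}
Let $v_1,v_2\in B(\kappa)$ and $x_0\in I$. Then
$$
|\gamma_{v_1}(x_0)-\gamma_{v_2}(x_0)|\le C\,(1-|x_0|)^{-\alpha}\,\|v_1-v_2\|_E\,.
$$
\end{lem}

Here $\gamma_v$ is well defined: by Lemma~\ref{Lgrad}, Kellogg's theorem applies to $\psi_v-1$ on the graph and to $\psi_v-1-z$ on the straight sides.

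\begin{proof}[{\bf Proof}]
Put $\delta:=\|v_1-v_2\|_E$ and $d:=1-|x_0|$. Extend $\psi_j:=\psi_{v_j}$ by $1$ above the graph of $v_j$. The bound of Lemma~\ref{Lgrad} then holds on $\overline I\times[-1,\infty)$. Therefore $|\psi_1-\psi_2|\le C\delta$ where $z\ge\min\{v_1,v_2\}$. Since $\psi_1=\psi_2$ on $\Sigma$, the maximum principle gives
\begin{equation}\label{sup}
|\psi_1-\psi_2|\le C\delta\quad\text{on }\overline I\times[-1,\infty)\,.
\end{equation}

Let $Z_j=(x_j,z_j)$ be the point which has the coordinate $\zeta$ in \eqref{zeta} for $v=v_j$, that is,
$$
Z_j(\zeta):=\frac{x_0}{\e}+iv_j(x_0)+\frac{\zeta}{\e v_j'(x_0)+i}\,.
$$
Both membranes are fixed at $\pm1$, so $|v_1(x_0)-v_2(x_0)|\le\delta d$. With $r:=|\zeta|$ we get
\begin{equation}\label{shift}
|x_1-x_2|\le C\delta r\,,\qquad|Z_1-Z_2|\le C\delta(d+r)\,.
\end{equation}
The function $h(\zeta):=\psi_1(Z_1)-\psi_2(Z_2)$ is harmonic in
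$$
D:=\{\zeta\,:\,r<1,\ Z_1\in\Omega(v_1),\ Z_2\in\Omega(v_2)\}\,.
$$
We claim that $|h|\le C\delta d^{-\alpha}r^{1+\alpha}$ on $\partial D$. Up to exchanging the indices, there are two cases.

\emph{Case 1: $Z_1$ lies on the graph of $v_1$.} Subtracting the two identities \eqref{height} and using \eqref{remainder} and \eqref{shift}, we find
$$
0\le v_2(x_2)-z_2=\big(R_{v_2}(x_2)-R_{v_2}(x_1)\big)+R_{v_2-v_1}(x_1)\le C\delta r^{1+\alpha}\,.
$$
Hence $|h|=1-\psi_2(Z_2)\le C\delta r^{1+\alpha}$ by Lemma~\ref{Lgrad}. This suffices as $d\le1$.

\emph{Case 2: $Z_1\in\Sigma$ or $r=1$.} Then $d\le Cr$, because $d\le|x_1-x_0|\le\e r$ on the lateral sides and $r\ge\kappa$ on the ground plate. Moreover $|\psi_1(Z_1)-\psi_2(Z_1)|\le C\delta r$, trivially on $\Sigma$ and by \eqref{sup} for $r=1$. Thus Lemma~\ref{Lgrad} and \eqref{shift} give
$$
|h|\le C\delta r+C|Z_1-Z_2|\le C\delta r\le C\delta d^{-\alpha}r^{1+\alpha}\,.
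$$

Lemma~\ref{Lbarrier} now shows that $|h|\le C\delta d^{-\alpha}r$ in $D$. For small real $\zeta=r>0$ we have $v_j(x_j)-z_j=r+o(r)$ by \eqref{height}. So $\zeta\in D$ and $\psi_j(Z_j)=1-\gamma_{v_j}(x_0)r+o(r)$. Divide by $r$ and let $r\to0$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{Pforce}}]
We have seen that $\nabla\psi_v$ is bounded and continuous away from the corners. Differentiating $\psi_v(x,v(x))=1$ gives $\partial_x\psi_v=-v'\gamma_v$ on the graph, and thereby the formula for $g_\e$. Since $\alpha q<1$, Lemmas~\ref{Lgrad} and~\ref{Lcompare} imply \eqref{force}.

Now let $v\in W_2^2(I)$. In the rest of the proof $\nabla=(\partial_x,\partial_z)$, and constants may depend on $v$ and $\e$. We use the familiar divergence structure of the Hessian determinant (see \cite[Sect.~4.3]{Gr}, and \cite{LNW,LW} for MEMS), with a truncation that removes all boundary terms. Put
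$$
b:=v'f_v\in W_2^1(\Omega(v))\,,\qquad P:=\partial_x\psi_v+b\,\partial_z\psi_v\,,\qquad Q:=\partial_z\psi_v-1\,.
$$
The functions $P$ and $Q$ are bounded, and continuous up to the boundary away from the corners. The first vanishes on the membrane and on the plate, the second on the lateral sides. With $J(P,Q):=\partial_zP\,\partial_xQ-\partial_xP\,\partial_zQ$, the equation for $\psi_v$ gives
$$
J(P,Q)=|\partial_xQ|^2+\e^{-2}|\partial_zQ|^2+\partial_z\psi_v\,J(b,Q)\,.
$$
By Young's inequality there is $c>0$ with
\begin{equation}\label{jac}
c|\nabla Q|^2\le J(P,Q)+C|\nabla b|^2\,.
\end{equation}
On $\{PQ=0\}$ we have $J(P,Q)=0$ almost everywhere, so $\nabla Q$ is square integrable there.

For $s>0$ let $P_s:=\operatorname{sign}(P)(|P|-s)_+$, define $Q_s$ likewise, and set $G_s:=\{|P|>s,\ |Q|>s\}$. Let $\chi$ be smooth, with values in $[0,1]$, and zero near the corners. Near each boundary point either $\chi^2P_s$ or $Q_s$ vanishes. Hence
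$$
J(\chi^2P_s,Q_s)=\mathbf 1_{G_s}\big(\chi^2J(P,Q)+2\chi P_sJ(\chi,Q)\big)
$$
is the divergence of the compactly supported field $\chi^2P_s(-\partial_zQ_s,\partial_xQ_s)$ and has integral zero. Together with \eqref{jac} this yields
$$
c\|\chi\nabla Q\|_{L_2(G_s)}^2\le C\|\nabla\chi\|_{L_2}\|\chi\nabla Q\|_{L_2(G_s)}+C\|\nabla b\|_{L_2}^2\,.
$$
The left-hand side is finite, because $G_s\cap\operatorname{supp}\chi$ is relatively compact in $\Omega(v)$. It is therefore at most $C(1+\|\nabla\chi\|_{L_2}^2)$. Let $s\to0$, and then let $\chi\to1$ by shrinking the cut-off around each corner, which leaves $\|\nabla\chi\|_{L_2}$ bounded in two dimensions. By Fatou's lemma $\nabla Q$ is square integrable on $\{PQ\ne0\}$ too. Since $\partial_x^2\psi_v=-\e^{-2}\partial_zQ$, we conclude that $\psi_v\in W_2^2(\Omega(v))$.
\end{proof}

Any $W_2^2$-solution of \eqref{psi} is continuous up to the boundary and hence equals $\psi_{u(t)}$. So Proposition~\ref{Pforce} reduces \eqref{u}-\eqref{psi} to
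\begin{equation}\label{CP}
\dot u+Au=-\lambda g_\e(u)\,,\qquad u(0)=u^0\,,
\end{equation}
where $A:=-\partial_x^2$ acts in $L_q(I)$ with domain $W_{q,D}^2(I)$. What remains is the usual semilinear argument. The heat semigroup is positive, analytic, and exponentially decaying: for some $\omega>0$,
\begin{equation}\label{heat}
\|e^{-tA}\|_{\mathcal L(L_q)}+t\|Ae^{-tA}\|_{\mathcal L(L_q)}\le Ce^{-\omega t}\,.
\end{equation}
The Gagliardo-Nirenberg inequality $\|v\|_E\le C\|v\|_{L_q}^\beta\|v\|_{W_q^2}^{1-\beta}$, where $\beta:=(1-\alpha-1/q)/2>0$, turns this into
\begin{equation}\label{heatE}
\|e^{-tA}\|_{\mathcal L(L_q,E)}+t\|Ae^{-tA}\|_{\mathcal L(L_q,E)}\le Mt^{\beta-1}e^{-\omega t}\,.
\end{equation}

\begin{lem}\label{Lheat}
Let $y^0\in W_{q,D}^2(I)$, $F\in C([0,\tau],L_q(I))$, and
$$
y(t):=e^{-tA}y^0+\int_0^te^{-(t-s)A}F(s)\,\rd s\,.
$$
The following hold with constants independent of $\tau$.
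\begin{itemize}
\item[(i)] $\|y(t)-y(s)\|_E\le C\big(\|y^0\|_{W_q^2}+\sup\|F\|_{L_q}\big)|t-s|^\beta$.
\item[(ii)] If $F\in C^\nu([0,\tau],L_q(I))$ with $0<\nu<1$, then $y\in X_\tau$, $\dot y+Ay=F$, and $\|y\|_{X_\tau}\le C_\nu\big(\|y^0\|_{W_q^2}+\|F\|_{C^\nu}\big)$.
\end{itemize}
\end{lem}

\begin{proof}[{\bf Proof}]
For $k:=t-s>0$, the difference $y(t)-y(s)$ equals
$$
\int_s^t\big(e^{-(t-\sigma)A}F(\sigma)-e^{-\sigma A}Ay^0\big)\rd\sigma+\int_0^s\big(e^{-(\sigma+k)A}-e^{-\sigma A}\big)F(s-\sigma)\,\rd\sigma\,.
$$
Thus (i) follows from \eqref{heatE} and $\int_0^\infty(\sigma^{\beta-1}-(\sigma+k)^{\beta-1})\,\rd\sigma=k^\beta/\beta$. The first two assertions of (ii) are the standard theorem on analytic semigroups with H\"older continuous forcing \cite[Thm.~4.3.1]{Lu}. The bound is read off from \eqref{heat} and
\begin{equation}\label{Ay}
Ay(t)=e^{-tA}Ay^0+(1-e^{-tA})F(t)+\int_0^tAe^{-(t-s)A}\big(F(s)-F(t)\big)\rd s\,.\qedhere
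\end{equation}
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{Tlocal} and Theorem~\ref{Tglobal}(i)}]
Choose $\kappa$ with $u^0\in S_q(\kappa)$. By \eqref{heat} and the maximum principle for the heat equation, there is $\kappa_1=\kappa_1(q,\kappa)\in(0,1/2)$ such that $e^{-tA}u^0\in B(2\kappa_1)$ for all $t\ge0$. Let $L$ be the constant in \eqref{force} for $B(\kappa_1)$, and let $\tau>0$ satisfy
\begin{equation}\label{small}
2\lambda LM\int_0^\tau s^{\beta-1}e^{-\omega s/2}\,\rd s\le\kappa_1\,.
\end{equation}
For $v\in C([0,\tau],B(\kappa_1))$ define
$$
\mathcal T_\e(v)(t):=e^{-tA}u^0-\lambda\int_0^te^{-(t-s)A}g_\e(v(s))\,\rd s\,.
$$
By \eqref{force}, \eqref{heatE}, and \eqref{small}, the last term has $E$-norm at most $\kappa_1$, and $\mathcal T_\e$ is a contraction of $C([0,\tau],B(\kappa_1))$ with constant at most $1/2$. Let $u$ be its fixed point. Lemma~\ref{Lheat}(i) and \eqref{force} make $g_\e(u)$ H\"older continuous in time. By Lemma~\ref{Lheat}(ii), $u$ therefore solves \eqref{CP}, and
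\begin{equation}\label{bound}
u\ge-1+\kappa_1\,,\qquad\|u\|_{X_\tau}+\|g_\e(u)\|_{C^\beta([0,\tau],L_q)}\le C(1+\lambda)^2\,.
\end{equation}

On a compact time interval, any two solutions lie in a common set $B(\kappa')$ and satisfy the same integral equation. The contraction estimate on successive short intervals shows that they coincide. Hence there is a unique maximal solution. As $\tau$ is the same for all data in $S_q(\kappa)$, a solution which stays in $S_q(\kappa)$ up to a finite time extends beyond it. This proves Theorem~\ref{Tlocal}(i) and (ii). In (iii), the sign follows from $u=\mathcal T_\e(u)$ and $g_\e\ge0$. The symmetry follows from uniqueness, since the problem is invariant under $x\mapsto-x$.

Finally, choose $\lambda_*\le1$ so that \eqref{small} holds for $\lambda=\lambda_*$ and $\tau=\infty$. For $\lambda<\lambda_*$ the bounds \eqref{bound} hold for every $\tau$, which is Theorem~\ref{Tglobal}(i).
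\end{proof}

\begin{rem}\label{Rcorner}
For no $q>2$ and $\e>0$ can $W_2^2$ be replaced by $W_q^2$ in Theorem~\ref{Tlocal}(i). Take $m>0$ and a smooth $u^0$ with $u^0(\pm1)=0$ and $0\le u^0\le m(1+x)$, and such that $u^0=m(1+x)$ near $x=-1$. The harmonic function $h:=\psi(0)-(1+z)+m(1+x)$ is positive in $\Omega(u^0)$ by the maximum principle. Near $Z_0=(-1,0)$ the gap is a sector in the $Z$-plane of opening $\vartheta=\pi/2+\arctan(\e m)$, and $h$ vanishes on both edges. Opening the sector to a half-disc and using Hopf's lemma, we get $h\ge c|Z-Z_0|^{\pi/\vartheta}$ on the bisector near $Z_0$. If $h$ were in $W_q^2\subset C^{1,1-2/q}$, then $\nabla h(Z_0)=0$ and $h=O(|Z-Z_0|^{2-2/q})$. This is impossible once $m$ is so large that $\pi/\vartheta<2-2/q$.
\end{rem}

\section{Large Voltages: Proof of Theorem~\ref{Tglobal}($\mathrm{ii}$)}\label{Ssing}

As in \cite[Sect.~3]{ELW}, we bound a weighted flux through the membrane from below and absorb the gradient term by means of a convex function of $u$; see \cite{ELWsing,LWsing} for related arguments. Subtracting $1+z$ from the potential makes the first step immediate.

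Let $u^0\le0$, so that $-1<u\le0$. At a fixed time put
$$
\varphi(x):=1-x^2\,,\qquad N:=\big(1+\e^2|\partial_xu|^2\big)\gamma_u\,,\qquad w:=\psi-1-z\,.
$$
The harmonic function $w$ vanishes on $\Sigma$ and equals $-u$ on the membrane. Thus $w\ge0$ and $\partial_zw(\cdot,-1)\ge0$. Multiplying its equation by $\varphi$ and integrating by parts, we obtain
$$
\int_I\varphi\,(N-1)\,\rd x=\int_I\varphi\,\partial_zw(x,-1)\,\rd x+\e^2\int_Iu^2\,\rd x+2\e^2\int_{\Omega(u)}w\,\rd(x,z)\ge0\,.
$$
Hence $\int_I\varphi N\,\rd x\ge\int_I\varphi\,\rd x=4/3$. With $\sigma:=\sqrt{\lambda/(1+\e^2)}$ we also have
$$
1+|\partial_xu|^2+\lambda g_\e(u)\ge1+|\partial_xu|^2+\frac{\sigma^2N^2}{1+|\partial_xu|^2}\ge2\sigma N\,.
$$
Since $e^u\ge1/3$, equation \eqref{CP} now gives
\begin{align*}
\frac{\rd}{\rd t}\int_I\varphi e^u\,\rd x&=2\int_I(1-e^u)\,\rd x-\int_I\varphi e^u\big(|\partial_xu|^2+\lambda g_\e(u)\big)\rd x\\
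&\le4-\frac49(2\sigma-1)=-\frac89(\sigma-5)\,.
\end{align*}
The integral on the left stays in $(0,4/3]$. For $\sigma>5$ it follows that
\begin{equation}\label{lifespan}
T_m^\e\le\frac{3}{2(\sigma-5)}\,,
\end{equation}
which proves Theorem~\ref{Tglobal}(ii).\qed

\section{Steady States: Proof of Theorem~\ref{Tstab}}\label{Sstab}

Steady states correspond to fixed points of $v\mapsto-\lambda A^{-1}g_\e(v)$. For small $\lambda$, \eqref{force} shows that this map sends the closure of $S_q(\kappa)$ contractively into $S_q(\kappa)$. So it has exactly one fixed point $U_\lambda$ there, which is even by uniqueness. It is convex because $U_\lambda''=\lambda g_\e(U_\lambda)\ge0$, and nonzero because $g_\e(0)=1$. Hence it is negative in $I$.

For the analyticity we borrow the change of variables of \cite{ELW}, but only near $v=0$, where a Neumann series suffices. Let $\Pi:=I\times(0,1)$. By Proposition~\ref{Pforce}, the function $\phi_v(x,\eta):=\psi_v(x,(1+v(x))\eta-1)$ lies in $W_2^2(\Pi)$. It equals $\eta$ on $\partial\Pi$ and is annihilated by
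$$
\mathcal L_v:=\e^2\Big(\partial_x-\frac{\eta v'}{1+v}\partial_\eta\Big)^2+\frac{1}{(1+v)^2}\partial_\eta^2\,.
$$
The only unbounded coefficient is that of $\partial_\eta$, and it lies in $L_q$. As $W_2^1(\Pi)\subset L_{2q/(q-2)}(\Pi)$, the operator $\mathcal L_v:W_2^2(\Pi)\to L_2(\Pi)$ depends analytically on $v$ near $0$ in $W_{q,D}^2(I)$. Its restriction $\mathcal A_v$ to functions vanishing on $\partial\Pi$ is invertible for $v=0$ by sine series, and thus for small $v$. So $\phi_v=\eta-\mathcal A_v^{-1}\mathcal L_v\eta$ is analytic in $v$ near $0$. The same holds for $g_\e(v)\in L_q(I)$, since $\gamma_v=\partial_\eta\phi_v(\cdot,1)/(1+v)$ and the trace maps $W_2^1(\Pi)$ boundedly into $L_{2q}(I)$. The implicit function theorem yields an analytic curve of fixed points through $0$. By uniqueness this curve is $U_\lambda$, and (i) is proved.

For (ii) let also $\lambda<\lambda_*$, so that $u$ is global and stays in $B(\kappa_1)$. Put $y:=u-U_\lambda$, $F:=-\lambda(g_\e(u)-g_\e(U_\lambda))$, and $m:=\|y(0)\|_{W_q^2}$. By \eqref{force}, \eqref{heatE}, and \eqref{small},
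$$
e^{\omega t/2}\|y(t)\|_E\le Cm+\frac12\sup_{s\le t}e^{\omega s/2}\|y(s)\|_E\,.
$$
Therefore $\|F(t)\|_{L_q}\le Cme^{-\omega t/2}$. Lemma~\ref{Lheat}(i) and \eqref{force} then give $\|F(t)-F(s)\|_{L_q}\le Cm(t-s)^\beta$ for $s\le t$. Taking the geometric mean of the two bounds, we get
$$
\|F(t)-F(s)\|_{L_q}\le Cme^{-\omega s/4}(t-s)^{\beta/2}\,.
$$
Inserted in \eqref{Ay}, this yields $\|Ay(t)\|_{L_q}\le Cme^{-\omega t/4}$. Since $\partial_tu=F-Ay$, assertion (ii) holds with $\omega_0=\omega/4$.\qed

\section{Vanishing Aspect Ratio: Proof of Theorem~\ref{Tlimit}}\label{Slimit}

Throughout this section $\e\le1$, so the constants of Section~\ref{Swell} do not depend on $\e$. We set $g_0(v):=(1+v)^{-2}$. After enlarging $L$, this function satisfies \eqref{force} too.

\begin{lem}\label{Leps}
For $v\in B(\kappa)$ we have $|\psi_v-f_v|\le C\e$ in $\Omega(v)$ and $|g_\e(v)-g_0(v)|\le C\e$ in $I$.
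\end{lem}

\begin{proof}[{\bf Proof}]
Fix $x_0\in I$. On $\partial\Omega(v)$,
$$
|\psi_v(x,z)-f_v(x_0,z)|\le C|x-x_0|\le C\Big(\frac{(x-x_0)^2}{\e}+\e\big(1+\kappa^{-2}-z^2\big)\Big)\,.
$$
Both $\psi_v-f_v(x_0,\cdot)$ and the right-hand side are harmonic in $Z$. So the inequality between the outer terms holds in $\Omega(v)$, and $x=x_0$ gives the first claim.

By this claim and \eqref{taylor}, Lemma~\ref{Lbarrier} applies to $\psi_v-\ell$ at $Z_0=(x_0,v(x_0))$ with $\mu=C\e$. Approaching $Z_0$ vertically, we find $|\gamma_v(x_0)-(1+v(x_0))^{-1}|\le C\e$, which implies the second claim.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{Tlimit}}]
Choose $\tau$ according to \eqref{small}; every $\tau$ is admissible if $\lambda$ is small in terms of $q$ and $\kappa$. The fixed point argument of Section~\ref{Swell} applies to all $\e\in[0,1]$ and provides unique solutions $u_\e\in X_\tau$ satisfying \eqref{bound}. They therefore lie in a common set $S_q(\kappa_0)$. Allowing constants to depend on $\lambda$, we infer from Lemma~\ref{Leps} that
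$$
\sup_{[0,\tau]}\|u_\e-u_0\|_E=\sup_{[0,\tau]}\|\mathcal T_\e(u_\e)-\mathcal T_0(u_0)\|_E\le\frac12\sup_{[0,\tau]}\|u_\e-u_0\|_E+C\e\,.
$$
Thus $u_\e-u_0$ is $O(\e)$ in $C([0,\tau],E)$. With Lemma~\ref{Leps}, this gives the convergence of the potentials and shows that $g_\e(u_\e)-g_0(u_0)$ is $O(\e)$ in $C([0,\tau],L_q(I))$. By \eqref{bound} the same difference is bounded in $C^\beta([0,\tau],L_q(I))$, so it is $O(\sqrt\e)$ in $C^{\beta/2}([0,\tau],L_q(I))$. Lemma~\ref{Lheat}(ii) yields $\|u_\e-u_0\|_{X_\tau}\le C_1\sqrt\e$. Finally, $X_\tau$ embeds in $C^{1-\theta}([0,\tau],W_q^{2\theta}(I))$ because $\|v\|_{W_q^{2\theta}}\le C\|v\|_{L_q}^{1-\theta}\|v\|_{W_q^2}^\theta$.
\end{proof}

\end{document}
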